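# Scattering Equations and Multi-Quark Amplitudes in Any Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a half-integrand on the scattering equations for gauge theory with any number of gluons, Dirac fermions and complex scalars, with arbitrary masses and in any dimension. It is a sum of Parke–Taylor factors with polynomial coefficients, generated by a recursion that takes no amplitude as input. We prove that it gives every primitive tree amplitude once the matter lines are oriented so that particles and antiparticles alternate. Gauge transformations change it only by terms proportional to the scattering equations. The dual model of Bjerrum-Bohr, Damgaard, Tourkine and Vanhove therefore extends to all these states, and is gauge invariant at every $\alpha'$. Neither supersymmetry nor a Fierz identity is needed.

## 1. Introduction

The formulas of Cachazo, He and Yuan (CHY) [1,2] express tree amplitudes of massless bosons as sums over the solutions of the scattering equations. Bjerrum-Bohr, Damgaard, Tourkine and Vanhove [3] dressed these sums with the Koba–Nielsen factor, obtaining a dual model that connects field theory to the Gross–Mende regime. Their integrands come from the superstring, after integrations by parts have removed the higher poles. They tested the prescription on three amplitudes with matter, at four and five points, and expected it to hold for every mixture of gluons, fermions and scalars.

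Special theories have since been treated in full. The integration by parts of massless string correlators can be done at all multiplicities [4]. Any number of fermions can be included in ten-dimensional super Yang–Mills theory [5,6] and in massless four-dimensional QCD [7]. These fermionic formulas rest on supersymmetry, and adjoint fermions obey color-kinematics duality only in dimensions 3, 4, 6 and 10 [8]. In general dimension, explicit integrands are known for a single, possibly massive, matter line [9–11], and for scalars whose quartic coupling is fixed by dimensional reduction [12].

With two or more quark lines some Bern–Carrasco–Johansson (BCJ) relations fail, so no half-integrand paired with the Parke–Taylor factor can give all orderings [13]. The closest result to ours is the CHY representation of primitive QCD amplitudes by de la Cruz, Kniss and Weinzierl [14]. Their half-integrand is computed from the amplitudes themselves, using the pseudo-inverse of a kinematic matrix. Its existence rests on a rank conjecture, which they checked through ten points.

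Here we construct the half-integrand directly. Give each matter line its own flavor, and assign charge $+1$ to one of its ends, $-1$ to the other, and $0$ to the gluons. Call an ordering *alternating* if the nonzero charges alternate in it. Every nonvanishing primitive amplitude can be brought to this form by naming the ends of the lines suitably. We assume there is at least one line, take leg $N$ to have charge $-1$, and set $z_N=\infty$. For an ordering $(\sigma,N)$ the dual model is

$$
\mathfrak A_N(\sigma)=\int d\mu\;\mathrm{KN}\;\mathrm{PT}(\sigma)\;\mathcal I_N,\qquad 
\mathcal I_N=\sum_{\rho}n(\rho)\,\mathrm{PT}(1,\rho), \tag{1.1}
$$

where $d\mu$ is the CHY measure, $\rho$ runs over the orderings of $2,\dots,N-1$, and

$$
\mathrm{PT}(\sigma)=\frac1{z_{\sigma_1\sigma_2}\cdots z_{\sigma_{N-2}\sigma_{N-1}}},\qquad 
\mathrm{KN}=\prod_{i<j<N}|z_{ij}|^{\alpha's_{ij}},\qquad z_{ij}=z_i-z_j .
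$$

The same half-integrand defines a disk integral. With $z_{\sigma_1}=0$ and $z_{\sigma_{N-1}}=1$,

$$
Z_N(\sigma)=(-1)^N\alpha'^{\,N-3}\int_{0<z_{\sigma_2}<\dots<z_{\sigma_{N-2}}<1}d^{N-3}z\;\mathrm{KN}\;\mathcal I_N . \tag{1.2}
$$

**Theorem.** *For every $N\ge4$, every dimension $d\geq3$ and all masses, the recursion (4.2) produces a half-integrand $\mathcal I_N$ with the following properties.*

1. *The $n(\rho)$ are polynomials in the momenta and wave functions. They depend on neither $\alpha'$ nor $\sigma$.*
2. *For every alternating ordering, both $\mathfrak A_N(\sigma)$ and $Z_N(\sigma)$ tend to the primitive gauge-theory amplitude as $\alpha'\to0$.*
3. *A gauge transformation $\epsilon_i\to\epsilon_i+c\,k_i$, or a change of the choices made in the recursion, alters $\mathcal I_N$ only by terms that vanish on the scattering equations and are total derivatives in (1.2). Hence $\mathfrak A_N$ and $Z_N$ are gauge invariant at every $\alpha'$.*

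The idea is to solve the classical field equations inside the space of logarithmic worldsheet functions. For fermions this meets an obstruction, which in ten dimensions is removed by the Fierz identity. We show that in any dimension the obstruction lies in channels of charge $\pm2$, and these never occur in an alternating ordering.

Several ingredients are borrowed. Restricting the orientation of quark lines goes back to Melia [15] and is used in [14,16]. The bracket of section 2 and its relation to Berends–Giele currents are those of Frost, Mafra and Mason [17]. Our auxiliary field $h$ plays the part of the redefinitions that lead to BCJ gauge [18], and of the homotopies of Reiterer [19]. Cheung and Mangan [20] based color-kinematics duality on the second-order equation for the field strength, which has an analog below. The truncation to charges $0,\pm1$ is modeled on Kac's local Lie algebras [21].

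In section 2 we recall the amplitudes and the algebra of worldsheet functions. Section 3 couples this algebra to a gauge field. In section 4 we add matter and prove the theorem, and section 5 gives examples. One algebraic fact is proved in the appendix.

## 2. Scattering Equations and Tree Functions

### 2.1 Primitive Amplitudes

Let $L=\{1,\dots,N-1\}$. Following [9,14], give each line its own extra spacelike direction, along which its two ends carry momenta $\pm m$. The extended momenta $K_i$ are null, and $s_{ij}=2K_i\cdot K_j$. Indices $\mu$ run over the physical directions and indices $M$ over all directions.

For $U\subset L$, let $K_U$ be the total momentum and $q(U)$ the total charge. We call $U$ *flavorless* if it splits no line, in which case $K_U^2=k_U^2$. If it splits exactly one line, then $K_U^2=k_U^2-m^2$. The momenta are generic, and we impose $K_L^2=0$ only at the end.

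Color-ordered fields are sums over words in $L$ with no repeated letter, multiplied by concatenation. The derivative $\partial_M$ multiplies a word on $U$ by $K_{U\,M}$. Put $D_\mu=\partial_\mu+[A_\mu,\cdot\,]$ and $F_{\mu\nu}=\partial_\mu A_\nu-\partial_\nu A_\mu+[A_\mu,A_\nu]$. The field equations are

$$
\begin{gathered}
D^\nu F_{\nu\mu}=\sum[\bar\psi,\gamma_\mu\psi]+\sum\big([\bar\phi,D_\mu\phi]-[D_\mu\bar\phi,\phi]\big),\\
(\gamma\cdot D-m)\psi=0,\qquad D_\mu\bar\psi\,\gamma^\mu+m\bar\psi=0,\qquad (D^2-m^2)\phi=(D^2-m^2)\bar\phi=0 .
\end{gathered}\tag{2.1}
$$

The sums run over the lines, and each fermion line may carry its own representation of $\{\gamma^\mu,\gamma^\nu\}=2\eta^{\mu\nu}$. The one-letter terms of $A_\mu,\psi,\bar\psi,\phi,\bar\phi$ are the on-shell wave functions $\epsilon_\mu,u,\bar v,1,1$. Couplings, factors of $i$ and the overall fermionic sign are absorbed in normalizations, so all coefficients commute.

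The coefficients of a solution are the Berends–Giele currents [22], and the primitive amplitude is

$$
\mathcal A_N(\sigma)=\lim_{K_L^2\to0}K_L^2\,\Psi_\sigma . \tag{2.2}
$$

Here $\Psi=\phi$ if leg $N$ lies on a scalar line. On a fermion line $\Psi=\bar\xi\psi$, where, as in [10], the wave function of leg $N$ is written as $\bar v_N=\bar\xi(\gamma\cdot k_L+m)$. Amplitudes with full color or identical flavors are linear combinations of these [15,16].

Any gauge may be used in (2.2). Indeed, on a smallest set $U$ where two solutions differ, the difference solves a free equation with $K_U^2\ne0$ and so is pure gauge. By induction the two solutions are related by a gauge transformation. Its effect on $\Psi_\sigma$ involves only proper subsets of $L$, and has no pole at $K_L^2=0$.

Equations (2.1) are unchanged when the two ends of a line are exchanged, by $\phi\leftrightarrow\bar\phi$, or by $\psi\leftrightarrow\bar\psi^T$ together with $\gamma\to-\gamma^T$. The amplitude vanishes if two lines cross. If none cross, every line joins an odd and an even position among the matter legs, so the ordering can be made alternating.

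### 2.2 Joining and Cutting Trees

A tree with vertex set $U$ and oriented edges $i\to j$ defines the *tree function* $\prod 1/z_{ij}$. Let $\mathcal T_U$ be the span of these functions and $\mathcal T=\bigoplus_U\mathcal T_U$. We write $1_i$ for the tree with the single vertex $i$. The Parke–Taylor factors on $U$ with a fixed first letter form a basis of $\mathcal T_U$.

For $x\in\mathcal T_U$ and $y\in\mathcal T_V$ define

$$
[x,y]=x\,y\sum_{i\in U,\,j\in V}\frac{s_{ij}}{z_{ij}} , \tag{2.3}
$$

and set $[x,y]=0$ if $U$ and $V$ meet. The sum is antisymmetric and additive in $U$ and $V$, which gives the Jacobi identity.

Let $\Lambda=\bigoplus\Lambda^p_U$ be the exterior algebra on $\mathcal T$, graded by the number $p$ of factors and the total label set $U$. Products with a repeated label are set to zero. Cutting an edge $i\to j$ of a tree leaves a tree $x'$ containing $i$ and a tree $x''$ containing $j$. We put

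$$
\Delta x=\sum_{\text{edges}}x'\wedge x'',\qquad b(x\wedge y)=[x,y]. \tag{2.4}
$$

The operation $\Delta$ is well defined on functions, since it extracts the $1/t$ term when a subset of the punctures is translated by a large $t$. Extend $\Delta$ to an odd derivation of $\Lambda$, and $\partial_M$ and $\mathrm{ad}_x=[x,\cdot\,]$ to even derivations. Two cuts anticommute, so $\Delta^2=0$. Moreover,

$$
b\,\Delta x=K_U^2\,x,\qquad 
\Delta[x,y]=\mathrm{ad}_x\Delta y-\mathrm{ad}_y\Delta x+2\,\partial_Mx\wedge\partial^My . \tag{2.5}
$$

In the first identity, $s_{ij}/z_{ij}$ multiplies the sum of the coordinate differences along the path from $i$ to $j$, which is $z_{ij}$. In the second, the cut edge lies in $y$, lies in $x$, or is the new edge.

Define a map $\pi$ from tree functions to words by $\pi(1_i)=i$ and

$$
K_U^2\,\pi(x)=\sum_{\text{edges}}[\pi x',\pi x''] . \tag{2.6}
$$

This map preserves brackets [17]. Indeed, (2.5), the Jacobi identity and induction give

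$$
K_{U\cup V}^2\,\pi[x,y]=(K_V^2+K_U^2+2K_U\cdot K_V)\,[\pi x,\pi y].
$$

### 2.3 The Two Measures

With $z_1=0$ and $z_{N-1}=1$, the CHY measure is

$$
d\mu=(-1)^{N-3}\prod_{i=2}^{N-2}dz_i\,\delta(S_i),\qquad S_i=\sum_{j\in L,\ j\neq i}\frac{s_{ij}}{z_{ij}} .
$$

The delta functions stand for residues at all complex solutions. At $\alpha'\neq0$ we use (1.1) where these solutions are simple.

On Parke–Taylor factors, (2.6) is the Berends–Giele recursion of the biadjoint scalar [23]. The known CHY formula for that theory [1,2,24] therefore states that, for $x\in\mathcal T_L$,

$$
\int d\mu\;\mathrm{PT}(\sigma)\,x=\lim_{K_L^2\to0}K_L^2\,\pi(x)_\sigma . \tag{2.7}
$$

The disk integral (1.2), with $x$ in place of $\mathcal I_N$, has the same value as $\alpha'\to0$ [1,25]. Both statements involve only the $s_{ij}$, so they apply with masses.

Brackets drop out of both measures. If $U$ and $V$ partition $L$, then

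$$
[x,y]=xy\sum_{i\in U}S_i,\qquad 
\alpha'\,\mathrm{KN}\,[x,y]=\sum_{i\in U}\frac{\partial}{\partial z_i}\big(\mathrm{KN}\,xy\big). \tag{2.8}
$$

At $K_L^2=0$, all the $S_i$ vanish on the solutions. Translation and scale invariance also turn a derivative at a fixed puncture into a total derivative in the others. Boundary terms vanish by analytic continuation in the $s_{ij}$.

It is thus enough to solve (2.1) with fields that are images under $\pi$ of tree functions with *polynomial* coefficients.

## 3. Gauge Fields on the Worldsheet

In this section and the next, juxtaposition denotes the product in $\Lambda$, and commutators of derivations are graded. Take any $A_\mu\in\mathcal T$ and $h\in\Lambda^2$ supported on flavorless sets. Define $D_\mu$ and $F_{\mu\nu}$ with the bracket (2.3), and put $D_M=\partial_M$ in the extra directions. No equation of motion is assumed in this section.

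For $\omega=x_1\cdots x_p$ introduce the derivation

$$
\iota(\omega)=\sum_a(-1)^{p-a}\,x_1\cdots\widehat{x_a}\cdots x_p\;\mathrm{ad}_{x_a}. \tag{3.1}
$$

It obeys $\iota(\omega)y=-\mathrm{ad}_y\omega$ for $y\in\mathcal T$, and $\iota(\omega\eta)=\omega\,\iota(\eta)+(-1)^{pr}\eta\,\iota(\omega)$ for $\eta\in\Lambda^r$. The covariant version of $\Delta$ is

$$
\nabla_0=\Delta+A^\mu(\partial_\mu+D_\mu)+\iota(h). \tag{3.2}
$$

On fields with Lorentz indices we use $\nabla=\nabla_0+\Sigma$, where $\Sigma$ is the matrix $2F_\mu{}^\nu$ acting in the relevant representation. With $\gamma^{\mu\nu}=\frac12[\gamma^\mu,\gamma^\nu]$,

$$
(\Sigma v)_\mu=2F_{\mu\nu}v^\nu,\qquad \Sigma\psi=\tfrac12F_{\mu\nu}\gamma^{\mu\nu}\psi,\qquad \Sigma\bar\psi=-\tfrac12F_{\mu\nu}\bar\psi\gamma^{\mu\nu}.
$$

The operator $\nabla$ obeys the Leibniz rule and commutes with contractions by $\eta^{\mu\nu}$ and $\gamma^\mu$.

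The curvature of $\nabla_0$ will be expressed through

$$
G_\mu=\Delta A_\mu+A^\nu(\partial_\nu A_\mu+F_{\nu\mu})-D_\mu h
=\nabla_0A_\mu-A^\nu\partial_\mu A_\nu-\partial_\mu h \tag{3.3}
$$

and

$$
H=\Delta h+A^\mu(\partial_\mu+D_\mu)h+\tfrac12\iota(h)h-A^\mu\Delta A_\mu+A^\mu A^\nu\big(2\partial_\mu A_\nu+\tfrac12[A_\mu,A_\nu]\big). \tag{3.4}
$$

Applying $b$ and using (2.5) gives the link with the field equations:

$$
b\nabla_0x=D_MD^Mx+[\kappa,x],\qquad bG_\mu=D^\nu F_{\nu\mu}-D_\mu\kappa,\qquad \kappa=bh-\partial^\mu A_\mu . \tag{3.5}
$$

### 3.1 Commutators

The second identity in (2.5) reads $[\Delta,\mathrm{ad}_x]=\iota(\Delta x)+2(\partial_Mx)\partial^M$. Every other term of $\nabla_0$ has the form $uX$, with $u\in\mathcal T$ and with $X$ equal to $\partial_\mu$ or to some $\mathrm{ad}_v$. For such a term,

$$
[uX,\mathrm{ad}_x]-\iota(uXx)=[u,x]\,X+(Xx)\,\mathrm{ad}_u .
$$

For $X=\mathrm{ad}_v$ the right side is symmetric in $u$ and $v$, so $\iota(h)$ contributes nothing to it. The terms containing $A$ complete $2(\partial_Mx)\partial^M$ to its covariant form. Thus

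$$
[\nabla_0,\mathrm{ad}_x]=\iota(\nabla_0x)+2(D_Mx)D^M . \tag{3.6}
$$

The product rule for $\iota$ extends this to $\omega\in\Lambda^p$:

$$
[\nabla_0,\iota(\omega)]=\iota(\nabla_0\omega)-2(-1)^p(D_M\omega)D^M . \tag{3.7}
$$

For flavorless $\omega$ only the physical directions contribute.

Directly from (3.2),

$$
[\nabla_0,\partial_\mu]=-2(\partial_\mu A^\nu)D_\nu-\iota(A^\nu\partial_\mu A_\nu+\partial_\mu h).
$$

Adding (3.6) with $x=A_\mu$ gives

$$
[\nabla_0,D_\mu]=2F_{\nu\mu}D^\nu+\iota(G_\mu). \tag{3.8}
$$

### 3.2 Curvature and Bianchi Identities

Vary $A$ and $h$, denote the variations by dots, and put $\beta=\dot h+A^\mu\dot A_\mu$. From (3.2) and (3.3),

$$
\dot\nabla_0=2\dot A^\mu D_\mu+\iota(\beta),\qquad \dot G_\mu=\nabla\dot A_\mu-D_\mu\beta . \tag{3.9}
$$

By (3.7) and (3.8), the variation of $\nabla_0^2$ is

$$
[\nabla_0,\dot\nabla_0]=2\dot G^\mu D_\mu-2\dot A^\mu\iota(G_\mu)+\iota(\nabla_0\beta).
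$$

The variation of $\nabla_0^2-2G^\mu D_\mu$ is therefore $\iota(\nabla_0\beta-2\dot A^\mu G_\mu)$. Integrate this along the path $(tA,th)$, on which $\beta=h$ because $A^\mu A_\mu=0$. The two terms give

$$
\begin{aligned}
\int_0^1\!dt\;\nabla_0h&=\Delta h+A^\mu\partial_\mu h+\tfrac13A^\mu\mathrm{ad}_{A_\mu}h+\tfrac12\iota(h)h,\\
-2\int_0^1\!dt\;A^\mu G_\mu&=A^\mu\partial_\mu h+\tfrac23A^\mu\mathrm{ad}_{A_\mu}h-A^\mu\Delta A_\mu+A^\mu A^\nu\big(2\partial_\mu A_\nu+\tfrac12[A_\mu,A_\nu]\big).
\end{aligned}
$$

Their sum is $H$. Since $\Delta^2=0$, we obtain

$$
\nabla_0^2=2G^\mu D_\mu+\iota(H). \tag{3.10}
$$

We may compare coefficients in such operator identities. To see this, adjoin a spectator gluon $0$ with an arbitrary null momentum, and suppose that $C^\mu D_\mu+\iota(\omega)$ annihilates $1_0$. The terms in which $0$ stands alone give $k_0\cdot C=0$, so $C=0$. For generic $k_0$ the map $x\mapsto[x,1_0]$ is injective, so $\omega=0$ as well.

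Now expand $[\nabla_0,\nabla_0^2]=0$ using (3.7) and (3.8). The coefficient of $D_\mu$ and the argument of $\iota$ give

$$
\nabla G_\mu+D_\mu H=0,\qquad \nabla_0H+G^\mu G_\mu=0 . \tag{3.11}
$$

Similarly, evaluate $[\nabla_0,[D_\mu,D_\nu]]$ once with (3.6) and once with (3.8). The arguments of $\iota$ give

$$
\nabla_0F_{\mu\nu}+2F_{\mu\rho}F^\rho{}_\nu=D_\mu G_\nu-D_\nu G_\mu .
$$

This says that $\nabla_0\Sigma+\Sigma\Sigma=\Sigma'$, where $\Sigma'$ is $\Sigma$ with $F_{\mu\nu}$ replaced by $D_\mu G_\nu-D_\nu G_\mu$. In every Lorentz representation we therefore have

$$
\nabla^2=2G^\mu D_\mu+\iota(H)+\Sigma' . \tag{3.12}
$$

## 4. From Worldsheet Equations to Amplitudes

### 4.1 Removing the Diquark Channels

For a product of tree functions, let $q_+$ be the sum of the positive charges of its factors, and let $q_-$ be minus the sum of the negative ones. Let $\mathcal R\subset\Lambda$ be the ideal spanned by products with $q_+\ge2$ or $q_-\ge2$. We write $\equiv$ for equality modulo $\mathcal R$, and use four facts.

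**(a)** The operators $\Delta$, $\nabla_0$, $\nabla$, $D_\mu$, and $\mathrm{ad}_\lambda$ for neutral $\lambda$, preserve $\mathcal R$. They replace a factor by factors of the same total charge, or multiply by a neutral factor, and this cannot lower $q_\pm$.

**(b)** If $\omega\in\mathcal R$ has total charge zero, then $\iota(\omega)$ maps $\Lambda$ into $\mathcal R$. Indeed $\omega$ has $q_+=q_-\ge2$, and in $\iota(\omega)y=-\mathrm{ad}_y\omega$ at least one of these is not lowered.

**(c)** A product containing both a positive and a negative factor falls into $\mathcal R$ when multiplied by any further charged factor.

**(d)** For $|U|\ge2$ the complex $(\Lambda_U/\mathcal R,\Delta)$ is exact. This is proved in the appendix. In particular, $\Delta x\equiv0$ implies $x=0$ for $x\in\mathcal T_U$ with $|q(U)|\le1$.

In a basis of products of Parke–Taylor factors, $\Delta$ acts on $\Lambda_U/\mathcal R$ as an integer matrix that depends only on the charges. By (d), the constant matrix

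$$
\Delta^{-1}=\Delta^T(\Delta\Delta^T+\Delta^T\Delta)^{-1}
$$

is well defined, and $\Delta\Delta^{-1}Y\equiv Y$ whenever $\Delta Y\equiv0$. Any other constant matrix with this property will do.

### 4.2 The Recursion

We now let the matter fields take values in $\mathcal T$, each supported on the sets that carry its flavor. For every scalar $\phi$ we add an independent vector $\Pi_\mu$ with one-particle term $k_\mu$, and likewise for $\bar\phi$. Define

$$
j_\mu=\sum\bar\psi\,\gamma_\mu\psi+\sum\big(\bar\phi\,\Pi_\mu-\bar\Pi_\mu\,\phi\big)\in\Lambda^2,\qquad J_\mu=b\,j_\mu\in\mathcal T .
$$

The worldsheet equations are

$$
H\equiv0,\qquad G_\mu\equiv j_\mu,\qquad \nabla\psi\equiv0,\qquad\nabla\phi\equiv0,\qquad\nabla\Pi_\mu\equiv J_\mu\phi, \tag{4.1}
$$

together with the same matter equations for the barred fields. They hold trivially on one-particle sets. On a larger set $U$ they are solved, in the order shown, by

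$$
\begin{aligned}
h_U&=\Delta^{-1}\Big(A^\mu\Delta A_\mu-A^\mu A^\nu\big(2\partial_\mu A_\nu+\tfrac12[A_\mu,A_\nu]\big)-A^\mu(\partial_\mu+D_\mu)h-\tfrac12\iota(h)h\Big)_U,\\
A_{\mu,U}&=\Delta^{-1}\Big(j_\mu-A^\nu(\partial_\nu A_\mu+F_{\nu\mu})+D_\mu h\Big)_U,\\
\chi_U&=-\Delta^{-1}\big((\nabla-\Delta)\chi\big)_U\qquad(\chi=\psi,\bar\psi,\phi,\bar\phi),\\
\Pi_{\mu,U}&=\Delta^{-1}\big(J_\mu\phi-(\nabla-\Delta)\Pi_\mu\big)_U ,
\end{aligned}\tag{4.2}
$$

and likewise for $\bar\Pi_\mu$. Apart from $\partial_\mu h_U$ in the second line, the right sides involve only proper subsets of $U$. The half-integrand is

$$
\mathcal I_N=\phi_L\qquad\text{or}\qquad\mathcal I_N=\bar\xi\,\psi_L , \tag{4.3}
$$

according to the spin of leg $N$. No step divides by a kinematic quantity, which proves part 1 of the theorem.

We must show that (4.2) does solve (4.1), that is, that each argument of $\Delta^{-1}$ is closed modulo $\mathcal R$. Suppose (4.1) holds on all proper subsets of $U$, and provisionally set the fields on $U$ to zero. If an expression $Y$ is in $\mathcal R$ on all proper subsets of $U$, then (a) gives $(\nabla Y)_U\equiv\Delta Y_U$. So it suffices to show that $\nabla$ annihilates each equation on $U$.

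*The equation for $h$.* By (3.11), $\nabla_0H=-G^\mu G_\mu$. On $U$ the right side involves $G$ only on proper subsets, so it is equivalent to $-j^\mu j_\mu$. This lies in $\mathcal R$ by (c). Hence the first line of (4.2) achieves $H_U\equiv0$.

*The equation for $A_\mu$.* Now (3.11) gives $\nabla G_\mu\equiv0$ on $U$. The Leibniz rule and the matter equations on proper subsets give

$$
\nabla j_\mu\equiv\sum\big(-\bar\phi\,J_\mu\,\phi-J_\mu\,\bar\phi\,\phi\big)=0 , \tag{4.4}
$$

since $J_\mu$ and $\bar\phi$ anticommute. Hence the second line achieves $G_\mu\equiv j_\mu$ on $U$. It does not affect $H_U$.

*The matter equations.* Apply (3.12) to any matter field. The term $\iota(H)$ gives an element of $\mathcal R$ by (b). In the other two terms $G$ may be replaced by $j$, and they lie in $\mathcal R$ by (c). So $\nabla^2\equiv0$ on matter fields, which settles the equations for $\psi,\bar\psi,\phi,\bar\phi$.

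For $\Pi_\mu$ and $\bar\Pi_\mu$ we also need $(\nabla J_\mu)\phi\equiv0$ and $(\nabla J_\mu)\bar\phi\equiv0$. By (c), only the part of $\nabla J_\mu$ with two neutral factors matters. Let $\bar x$ and $y$ have charges $-1$ and $+1$. Modulo $\mathcal R$ we may write $\nabla\bar x\equiv\sum u\,\bar x'$ and $\nabla y\equiv\sum v\,y'$ with $u,v$ neutral. Then

$$
\nabla(\bar x\,y)\equiv\sum u\,\bar x'y+\sum v\,\bar x\,y' .
$$

By (3.6), the part of $\nabla[\bar x,y]$ with two neutral factors is

$$
\sum u\,[\bar x',y]+\sum v\,[\bar x,y'] ,
$$

because the omitted terms in $\mathcal R$ retain a charged factor after one bracket. The neutral part of $\nabla J_\mu$ is thus obtained from $\nabla j_\mu$ modulo $\mathcal R$ by bracketing the two charged factors. It vanishes by (4.4). This completes the induction.

### 4.3 The Field Equations

A word that contains a non-alternating subword is itself non-alternating. We may therefore set all such words to zero without changing the equations for the remaining coefficients. In this quotient $\pi$ annihilates every tree function of charge $|q|\geq2$.

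A two-factor element of $\mathcal R$ with total charge $0$ or $\pm1$ contains such a factor, so $\pi b$ annihilates it. Apply $\pi b$ to the equations for $A_\mu$ and the matter fields in (4.1), and use (3.5). Denoting the images of the fields by the same letters, and writing $\mathcal D=D^2-m^2+\mathrm{ad}_\kappa$, we get

$$
\begin{gathered}
D^\nu F_{\nu\mu}-D_\mu\kappa=J_\mu,\qquad \mathcal D\psi+\tfrac12\gamma^{\mu\nu}[F_{\mu\nu},\psi]=0,\\
\mathcal D\phi=0,\qquad \mathcal D\Pi_\mu+2[F_{\mu\nu},\Pi^\nu]=[J_\mu,\phi],
\end{gathered}\tag{4.5}
$$

and their conjugates.

These reduce to (2.1) if $\kappa$ and the quantities

$$
Y_\mu=\Pi_\mu-D_\mu\phi,\qquad E=(\gamma\cdot D-m)\psi,\qquad \bar E=D_\mu\bar\psi\gamma^\mu+m\bar\psi
$$

vanish, together with $\bar Y_\mu$. All of them vanish on one-letter words.

Differentiating the equation for $\phi$ and subtracting it from the equation for $\Pi_\mu$ gives

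$$
\mathcal DY_\mu+2[F_{\mu\nu},Y^\nu]=0 .
$$

Since $K_U^2\neq0$ on longer words, induction on the length gives $Y_\mu=0$, and likewise $\bar Y_\mu=0$.

Next, the fermion equations and the divergence of the first equation in (4.5) give

$$
\begin{gathered}
(\gamma\cdot D+m)E=-[\kappa,\psi],\qquad D_\mu\bar E\gamma^\mu-m\bar E=-[\kappa,\bar\psi],\\
-D^2\kappa=\sum\big([\bar E,\psi]+[\bar\psi,E]\big)+\sum\big([[\kappa,\bar\phi],\phi]-[\bar\phi,[\kappa,\phi]]\big).
\end{gathered}
$$

On a shortest word where $E$, $\bar E$ or $\kappa$ is nonzero, these become free equations with invertible kinetic operators. Hence all three vanish.

The image of our solution therefore solves (2.1) on alternating words. Equations (2.2), (2.7) and (4.3) now prove part 2 of the theorem.

### 4.4 Gauge Invariance and Integration by Parts

Part 2 gives gauge invariance of the alternating amplitudes at $\alpha'=0$. The dual model needs more, namely invariance on each solution of the scattering equations.

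For $\lambda\in\mathcal T_U$ with $U$ flavorless, consider the transformation

$$
\dot A_\mu=D_\mu\lambda,\qquad \dot h=\nabla_0\lambda-A^\mu\dot A_\mu,\qquad \dot\chi=-[\lambda,\chi] \tag{4.6}
$$

where $\chi$ now runs over all matter fields, including $\Pi_\mu$ and $\bar\Pi_\mu$. Terms quadratic in $\lambda$ contain repeated labels, so this is already a finite transformation.

By (3.6) and (3.9), $\dot\nabla_0=[\nabla_0,\mathrm{ad}_\lambda]$, and also $\dot D_\mu=[D_\mu,\mathrm{ad}_\lambda]$. Comparing coefficients in (3.10) shows that $G_\mu$ and $H$ vary by $-\mathrm{ad}_\lambda$, as do all other terms in (4.1). So (4.6) maps solutions to solutions. By (a) and (b), so does adding flavorless elements of $\mathcal R$ to $h$.

Take two solutions of (4.1) whose one-particle data differ at most by $\epsilon_i\to\epsilon_i+c_ik_i$. Transformations with $\lambda=c_i1_i$ make these data equal. Suppose the solutions agree on all proper subsets of $U$, with $h$ compared modulo $\mathcal R$.

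The difference of the two $h_U$ is then closed, so by (d) it is equivalent to $\Delta\lambda$ for some $\lambda\in\mathcal T_U$. The transformation (4.6) removes it, and affects only $U$ and its supersets. The differences of the remaining fields on $U$ are now closed elements of $\mathcal T_U$, and vanish by (d).

By induction, the two solutions are related by a sequence of transformations (4.6). Their half-integrands (4.3) thus differ by a sum of brackets on $L$. Equation (2.8) proves part 3.

## 5. Amplitudes with Two Matter Lines

### 5.1 Four Fermions

Take the lines $(1,4)$ and $(2,3)$, with legs 1 and 3 of charge $+1$. Put $a_\mu=\bar v_2\gamma_\mu u_3$ and $p=k_2+k_3$. The recursion gives $A_{\mu,23}=a_\mu/z_{23}$. Using the Dirac equation for $u_1$,

$$
\Delta\psi_{123}\equiv\Big(1_1\wedge\frac1{z_{23}}\Big)\,(\gamma\cdot k_L+m)\,\gamma\cdot a\;u_1 .
$$

The product $1_1\wedge z_{23}^{-1}$ is not closed in $\Lambda$, which is the obstruction for adjoint fermions. However,

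$$
\Delta\frac1{z_{13}z_{23}}=1_1\wedge\frac1{z_{23}}+1_2\wedge\frac1{z_{13}},
$$

and the last term contains the diquark $\{1,3\}$. Therefore

$$
\mathcal I_4=\frac{n}{z_{13}z_{23}},\qquad n=(\bar v_4\gamma^\mu u_1)(\bar v_2\gamma_\mu u_3), \tag{5.1}
$$

and (2.7) gives $\mathcal A_4(1,2,3)=n/p^2$.

For identical massless flavors, antisymmetrizing (5.1) in legs 1 and 3 reproduces, up to labeling and normalization, the superstring integrand used in [3]. Here it holds in any dimension. For scalar lines one replaces $a_\mu$ by $(k_3-k_2)_\mu$, or $\bar v_4\gamma^\mu u_1$ by $2k_1^\mu$.

### 5.2 Four Fermions and a Gluon

Let leg 4 be a gluon with data $(\epsilon,k)$, and move the end of the first line to leg 5. The first step of the recursion gives $\psi_{i4}=u_i'/z_{i4}$ and $\bar\psi_{24}=\bar v_2'/z_{24}$, where

$$
u_i'=(2\epsilon\cdot k_i+\gamma\cdot k\,\gamma\cdot\epsilon)\,u_i,\qquad 
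\bar v_2'=\bar v_2\,(2\epsilon\cdot k_2-\gamma\cdot k\,\gamma\cdot\epsilon).
$$

The auxiliary field now appears. The equations on $\{2,3,4\}$ are solved by

$$
h_{234}=(\epsilon\cdot a)\,\frac1{z_{23}}\wedge1_4,\qquad 
A_{\mu,234}=\frac1{z_{23}}\Big(\frac{\bar v_2'\gamma_\mu u_3}{z_{24}}+\frac{\bar v_2\gamma_\mu u_3'}{z_{34}}\Big).
$$

Let $n_i$ be $n$, with $\bar v_5$ in place of $\bar v_4$ and with the $i$th wave function primed. On the scattering equations,

$$
\mathcal I_5=\frac1{z_{13}z_{23}}\Big(\frac{n_1}{z_{14}}+\frac{n_2}{z_{24}}+\frac{n_3}{z_{34}}\Big). \tag{5.2}
$$

To verify this, insert (5.2) in (2.7):

$$
\begin{aligned}
\mathcal A_5(1,2,3,4)&=\frac{n_1+n_2+n_3}{K_{123}^2K_{23}^2}+\frac{n_2+n_3}{K_{234}^2K_{23}^2}+\frac{n_3}{K_{234}^2K_{34}^2},\\
\mathcal A_5(1,4,2,3)&=\frac{n_1}{K_{14}^2K_{23}^2}-\frac{n_2+n_3}{K_{234}^2K_{23}^2}-\frac{n_2}{K_{234}^2K_{24}^2}.
\end{aligned}
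$$

These are the color-ordered Feynman diagrams. The combination

$$
n_2+n_3=2\,(\bar v_5\gamma^\mu u_1)\big(\epsilon\cdot p\;a_\mu+\epsilon\cdot a\;k_\mu-k\cdot a\;\epsilon_\mu\big)
$$

is the three-gluon vertex, and $n_1+n_2+n_3$ describes emission from leg 5. The two Parke–Taylor factors are independent on the two solutions of the scattering equations, so these amplitudes determine the half-integrand there.

## 6. Conclusion

We have given a polynomial, gauge-invariant half-integrand for gluons coupled to any number of fermion and scalar lines, for all masses and dimensions. It extends the matter amplitudes of [3] from a few examples to all multiplicities, and to theories without supersymmetry. In comparison with [14], it needs neither the amplitudes as input nor a rank conjecture. Adjoint scalars, with the couplings inherited from the gauge field, follow by dimensional reduction.

The $n(\rho)$ generate local numerators that satisfy every Jacobi identity. They give the full amplitudes for bifundamental matter of $U(N_1)\times U(N_2)$, whose color traces are exactly the alternating ones. Flavor-violating cubic graphs may have nonzero numerators, although their poles cancel in these amplitudes. We have not proved the form of the duality proposed in [16], in which such graphs are absent from the start.

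At finite $\alpha'$, we have not shown independence of the choice of leg $N$, or of $\bar\xi$ when that leg is a massless fermion. We also make no claim that (1.1) or (1.2) is unitary. It would be interesting to know whether (4.2) can be summed into a Pfaffian, and which worldsheet theory has $\mathcal I_N$ as its correlator.

## Appendix: Exactness of the Truncated Complex

We prove fact (d). The Parke–Taylor factors on $U$ span $\mathcal T_U$ subject only to the shuffle relations, and $\Delta$ deconcatenates them. Hence $\mathcal T_U$ is dual to the part of the free Lie algebra $\mathfrak f$ that contains each letter of $U$ once. Likewise, $(\Lambda_U,\Delta)$ is dual to the corresponding part of the Chevalley–Eilenberg complex of $\mathfrak f$ [17,26].

We use two standard results. Every subalgebra of a free Lie algebra is free (the Shirshov–Witt theorem [26]). The homology of a free Lie algebra $\mathfrak g$ is $\mathfrak g/[\mathfrak g,\mathfrak g]$ in degree one and vanishes in higher degrees [27].

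The second result shows that $\Lambda_U$ is exact for $|U|\ge2$. By the long exact sequence, it remains to show that $\mathcal R_U=\mathcal R\cap\Lambda_U$ is exact. By symmetry we may assume $q(U)\ge0$, so that $\mathcal R_U$ is defined by $q_+\ge2$.

Let $\mathfrak f_+$ be the subalgebra of positive charge, and let $\mathfrak p=[\mathfrak f_+,\mathfrak f_+]$. The space $\mathfrak p$ is stable under brackets with neutral elements. We claim that it contains every element of charge at least two. We argue by induction on the length. It suffices to consider $[w,t]$ with $t$ a letter.

- If $q(t)=1$, both $w$ and $t$ lie in $\mathfrak f_+$.
- If $q(t)=0$, then $w\in\mathfrak p$ by induction, so $[w,t]\in\mathfrak p$.
- If $q(t)=-1$, then $q(w)\ge3$, and by induction $w$ is a sum of brackets $[y,y']$ of positive elements. Write $[[y,y'],t]=[[y,t],y']+[y,[y',t]]$. The first term is in $\mathfrak p$ if $q(y)\ge2$. If $q(y)=1$, then $[y,t]$ is neutral and $q(y')\ge2$, so $y'\in\mathfrak p$ by induction and the term is again in $\mathfrak p$. The second term is treated in the same way.

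Since $\mathfrak f_+$ is free, its Chevalley–Eilenberg complex is therefore exact in every total charge at least two.

Finally, for a product in $\mathcal R_U$ let $V$ be the union of the label sets of its positive factors, so that $q(V)=q_+\geq2$. A cut never lowers $q_+$, and a cut that preserves $q_+$ never enlarges $V$. Filter $\mathcal R_U$ first by $q_+$ and then by $|V|$.

In the associated graded complex $V$ is fixed. The only remaining cuts split a positive factor into two positive ones, or a non-positive factor into two non-positive ones. This complex is a direct sum of tensor products, each having as one factor the dual Chevalley–Eilenberg complex of $\mathfrak f_+$ on $V$. That factor is exact because $q(V)\ge2$. The filtration is finite, so $\mathcal R_U$ is exact. ∎
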